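\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{A complete correspondence between breathers and solitons of coupled nonlinear Schr\"odinger systems and degeneracies of linear non-Hermitian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized waves of nonlinear Schr\"odinger systems have been linked to eigenvalue degeneracies of non-Hermitian Lax matrices by inspecting Darboux solutions with one or two components. We prove a correspondence for any number of components and any mixture of focusing and defocusing signs, without assuming a form of the solution. Consider a smooth solution that is periodic along one direction of space-time and tends to a plane wave across that direction, at no prescribed rate. Some or all components of the background may be empty. We show that this solution is given by an explicit finite Gram formula, and that each of its exponents is a degeneracy of the background Floquet matrix, of one of three types. Conversely, every such degeneracy carries a wave. General breathers and dark-bright solitons, previously assigned no degeneracy, are included. At a simple crossing, the wave turns the degeneracy into an exceptional point of its own Floquet matrix. One consequence is that every global spatially periodic solution that emerges from a plane wave returns to it, up to phases.
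\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a non-Hermitian matrix can meet in several ways. Their real parts may agree, their imaginary parts may agree, or they may merge together with their eigenvectors at an exceptional point (EP) \cite{ashida}. Wang, Qin, Liu and Zhao \cite{source} compared these degeneracies of the plane-wave Lax matrix with the Darboux solutions of the scalar and two-component nonlinear Schr\"odinger (NLS) equations. They matched Akhmediev breathers with degenerate real parts (DRE), and Kuznetsov--Ma breathers and dark solitons with degenerate imaginary parts (DIE). Rogue waves and the fastest dark solitons were matched with EPs. General breathers and dark-bright solitons were left without a degeneracy. A comparison of this kind cannot tell whether other localized waves exist, or whether a degeneracy is necessary for a wave.

Many explicit solutions of coupled NLS systems are available. They come from self-consistent Schr\"odinger potentials \cite{dmkm}, from Darboux transformations \cite{tsuchida,mixed,lingzhao}, and from Lyapunov matrix equations \cite{cmh,fkrs}. The link between complex Floquet double points and homoclinic orbits is also classical \cite{efm,limc,wright}. Less is known about completeness. Alejo and Corcho \cite{alejo} gave nonexistence conditions for NLS breathers. Guo, Luo and Wei \cite{glw} recently classified the real standing waves of the focusing $N$-component system on zero background, settling a conjecture of Frank, Gontier and Lewin \cite{fgl}. That is a problem for ordinary differential equations. To our knowledge, no complete classification has been given for breathers of the coupled system.

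In this work, we classify all solutions of the $N$-component system that are periodic in one space-time direction and localized across it. The signs of the nonlinearities are arbitrary, and no decay rate is assumed. The relevant non-Hermitian matrix is the Floquet matrix along the period, and a nontrivial wave exists exactly when this matrix has a degeneracy of one of three types. The Gram formula that we reach is of the known kind \cite{dmkm,cmh,fkrs}. The new result is that it exhausts all such waves. The proof uses the pseudodifferential form of the constrained KP hierarchy (see \cite{krichever}) and a finite-rank Gelfand--Levitan argument as in \cite{kay}. Rigidity has been derived from a Lax pair in a related spirit for lumps of the Boussinesq equation \cite{lwy}.

Section \ref{sec:scalar} describes the results for the scalar equation. Section \ref{sec:coupled} states the general theorems and their consequences, and Section \ref{sec:proof} proves them. Section \ref{sec:end} concludes.

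\section{The scalar NLS system}\label{sec:scalar}

We start with one component,
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+\sigma(|\psi|^2-a^2)\psi=0,\qquad \sigma=\pm1 .
\end{equation}
Throughout the paper $z=(x,t)$ and $\theta(\chi)=\chi x-\chi^2t/2$. On the background $\psi=a>0$, the Lax pair given in Section \ref{sec:coupled} has solutions proportional to $e^{i\theta(\chi)}$, where $\chi-\sigma a^2/\chi=\lambda$. The two roots obey $\chi\chi'=-\sigma a^2$. Up to a common shift and a rescaling of $\lambda$, the numbers $i\chi$ and $i\chi'$ are the energies of Ref.~\cite{source}. Thus DRE means $\im\chi=\im\chi'$, and DIE means $\re\chi=\re\chi'$.

Fix a period $P=(L,T)\neq0$. Translation by $P$ multiplies $e^{i\theta(\chi)}$ by the Floquet multiplier $e^{i\omega(\chi)}$, where
\begin{equation}
\omega(\chi)=L\chi-T\chi^2/2 .
\end{equation}
Consider any smooth $P$-periodic solution that tends to the background, up to phases, as $s=Lt-Tx\to\pm\infty$. Theorems \ref{th1} and \ref{th2} below show that it is built from finitely many points where two multipliers coincide. These points are as follows.

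(i) For $\sigma=1$ and $T=0$, they are the DRE pairs $\pm\kappa/2+i(a^2-\kappa^2/4)^{1/2}$, with $\kappa\in(2\pi/L)\mathbb Z$ and $0<\kappa<2a$. They carry Akhmediev breathers. A nontrivial wave exists exactly when $|L|>\pi/a$.

(ii) For $\sigma=1$ and $L=0$, they are the DIE pairs $i\eta$, $ia^2/\eta$, with $\eta>0$ and $\eta^2-a^4/\eta^2\in(4\pi/T)\mathbb Z\setminus\{0\}$. They carry Kuznetsov--Ma breathers. For $LT\ne0$, the pairs are neither DRE nor DIE, and they carry the general breathers \cite{tajiri}.

(iii) For $\sigma=-1$, the two roots never lie in the same open half-plane. A nontrivial wave exists exactly when $T\neq0$ and $|L/T|<a$, and it is the single dark soliton. The defocusing equation therefore has no breather.

\section{The coupled NLS system}\label{sec:coupled}

Let $\psi=(\psi_1,\dots,\psi_N)$ be a row vector and $\sigma=\diag(\sigma_1,\dots,\sigma_N)$ with $\sigma_j=\pm1$. The background is
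\begin{equation}
\psi^0_j=a_je^{i\theta(k_j)}\quad(j\le n),\qquad \psi^0_j=0\quad(j>n),
\end{equation}
where $0\le n\le N$, $a_j>0$, and the real numbers $k_j$ are distinct. Put $c=\sum_{j\le n}\sigma_ja_j^2$. After removal of a common phase, the coupled system is
\begin{equation}\label{nls}
\cL_u\psi=0,\qquad \cL_u=i\partial_t+\tfrac12\partial_x^2+u,\qquad u=\psi\sigma\psi^\dagger-c .
\end{equation}
It is the compatibility condition of $\varphi_x=U\varphi$ and $\varphi_t=V\varphi$. Here $\varphi$ is a column with first entry $\varphi_0$ and remaining entries $\hat\varphi\in\mathbb C^N$, and
\begin{equation}\label{lax}
U=\begin{pmatrix}i\lambda&-\psi\sigma\\ \psi^\dagger&0\end{pmatrix},\qquad
V=\frac i2\begin{pmatrix}u-c-\lambda^2&-(i\lambda\psi+\psi_x)\sigma\\ i\lambda\psi^\dagger-\psi_x^\dagger&-\psi^\dagger\psi\sigma\end{pmatrix}.
\end{equation}
The first entry satisfies $\cL_u\varphi_0=0$. On the background there are $n+1$ dispersive bands,
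\begin{equation}\label{Lambda}
\varphi_0=e^{i\theta(\chi)},\quad \hat\varphi_j=\frac{\overline{\psi^0_j}\,\varphi_0}{i(\chi-k_j)}\ \ (j\le n),\qquad
\lambda=\Lambda(\chi):=\chi-\sum_{j\le n}\frac{\sigma_ja_j^2}{\chi-k_j},
\end{equation}
with $\hat\varphi_j=0$ for $j>n$. Each empty component adds a flat band, whose eigenvector is a coordinate vector. Each root $\chi$ has only one eigenvector, so the zeros of $\Lambda'$ are EPs of the Lax matrix.

Set $\beta_j=\omega(k_j)$ for $j\le n$, fix any real $\beta_j$ for $j>n$, and let $E=\diag(e^{i\beta_j})$. A \emph{$P$-wave} is a smooth solution of Eq.~\eqref{nls} on $\mathbb R^2$ with two properties:
\begin{itemize}
\item $\psi(z+P)=\psi(z)E$;
\item for some constant diagonal unitary matrices $C_\pm$, the difference $\psi-\psi^0C_\pm$ and its $x$-derivative tend to zero uniformly as $s\to\pm\infty$.
\end{itemize}
The wave is \emph{trivial} if $\psi=\psi^0C_+$.

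Let $\Phi(z,\lambda)$ be the fundamental matrix of Eq.~\eqref{lax} with $\Phi(0,\lambda)=I$. Our linear non-Hermitian model is the Floquet matrix
\begin{equation}
M(z,\lambda)=\diag(1,E)\,\Phi(z+P,\lambda)\Phi(z,\lambda)^{-1}.
\end{equation}
On the background its eigenvalues, the multipliers, are
\begin{equation}\label{mult}
e^{i\omega(\chi)}\ \text{ for the $n+1$ roots of }\Lambda(\chi)=\lambda,\qquad e^{i\beta_j}\ \text{ for }j>n .
\end{equation}
We call a point $\chi$ with $\im\chi>0$ an \emph{admissible degeneracy} if one of the following holds:
\begin{itemize}
\item[(a)] $\Lambda(\chi')=\Lambda(\chi)$ and $e^{i\omega(\chi')}=e^{i\omega(\chi)}$ for some $\chi'\ne\chi$ with $\im\chi'>0$;
\item[(b)] $\Lambda(\chi)$ and $\omega(\chi)$ are real, so that $\chi$ is degenerate with $\bar\chi$;
\item[(c)] $e^{i\omega(\chi)}=e^{i\beta_j}$ and $\sigma_j\im\Lambda(\chi)>0$ for some $j>n$.
\end{itemize}

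We next describe the waves. Let $f=(f_1,\dots,f_m)$, $m\ge0$, be a row of linearly independent functions. Each is a finite combination of functions $\partial_\chi^le^{i\theta(\chi)}$ with $\im\chi>0$. The points $\chi$ that occur are the \emph{exponents} of $f$. With $D=-i\partial_x$, we set $\Lambda(D)\partial_\chi^le^{i\theta}=\partial_\chi^l(\Lambda e^{i\theta})$. Let $H\ge0$ be a constant Hermitian $m\times m$ matrix. Let $Z$ be a constant $m\times N$ matrix whose columns $Z_j$ lie in the range of $H$ and vanish for $j\le n$. We require constant matrices $A$ and $B$ such that
\begin{subequations}\label{data}
\begin{align}
&f(z+P)=f(z)B,\qquad B^\dagger HB=H,\qquad B^\dagger ZE=Z,\label{dataB}\\
&\Lambda(D)f=fA,\qquad i(A^\dagger H-HA)=Z\sigma Z^\dagger .\label{dataA}
\end{align}
\end{subequations}
These are finite-dimensional linear-algebra conditions. Define
\begin{equation}\label{gram}
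\Gamma=H+\int_x^\infty f^\dagger f\,dy,\qquad R=-\int_x^\infty f^\dagger\psi^0\,dy,\qquad
\psi=\big[\psi^0+f\,\Gamma^{-1}(R+Z)\big]C,
\end{equation}
where the integrals are taken at fixed $t$ and $C$ is a constant diagonal unitary matrix. Since $\Gamma>0$, the formula is never singular.

\begin{theorem}\label{th1}
A function is a $P$-wave if and only if it has the form \eqref{gram} with data satisfying \eqref{data}. In that case $u=\partial_x^2\log\det\Gamma$, and both limits are approached exponentially. If $T=0$, it suffices to assume the limit at one end.
\end{theorem}

A \emph{simple crossing} is a coincidence of exactly two multipliers, each belonging to a simple root or a flat band, whose $\lambda$-derivatives differ. The background has two independent eigenvectors at such a point.

\begin{theorem}\label{th2}
A nontrivial $P$-wave exists if and only if there is an admissible degeneracy. More precisely:

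(1) The data of a $P$-wave can be chosen so that every exponent is admissible, and so that the exponents not of type (a) occur without polynomial factors.

(2) Every admissible degeneracy is an exponent of a nontrivial $P$-wave.

(3) Suppose the components of the wave are linearly independent, and choose the data as in the proof of (1). If an exponent $\chi$ is a simple crossing, then the Floquet matrix $M(z,\Lambda(\chi))$ of the wave has a Jordan block of size two.
\end{theorem}

These theorems give the following correspondence.

(i) \emph{Types of waves.} Type (a) with $T=0$ is DRE and gives Akhmediev breathers. For $T\neq0$, a multiplier has modulus one exactly when $\re\chi=L/T$. Then types (a) and (b) are DIE, and they give Kuznetsov--Ma breathers and dark solitons. The remaining points of type (a) give general breathers. Type (c) is a crossing with a flat band and gives bright and dark-bright solitons. The two families that had no degeneracy in Ref.~\cite{source} thus obey the same rule as the others.

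(ii) \emph{Homoclinic orbits.} For $T=0$ only type (a) occurs. Writing the pair as $y\pm\kappa/2$, we obtain
\begin{equation}\label{disp}
1+\sum_{j\le n}\frac{\sigma_ja_j^2}{(y-k_j)^2-\kappa^2/4}=0,\qquad \kappa\in\frac{2\pi}{L}\mathbb Z\setminus\{0\},\qquad \im y>0 .
\end{equation}
A perturbation $\delta u\propto e^{i\kappa(x-yt)}$ produces $\delta|\psi_j|^2=-a_j^2\delta u/[(y-k_j)^2-\kappa^2/4]$. Hence Eq.~\eqref{disp} is the dispersion relation of modulational instability, as in \cite{lingzhao}. A spatially periodic homoclinic orbit therefore exists exactly when some harmonic is unstable. Moreover, every smooth global $L$-periodic solution that tends to the plane wave as $t\to-\infty$ is a multi-breather \eqref{gram}, and it returns as $t\to+\infty$.

(iii) \emph{Defocusing systems.} Let $n=N$ and all $\sigma_j=-1$. For $T\neq0$ put
\[
v=L/T,\qquad r=\Big(\sum_j a_j^2\Big)^{1/2}+\max_j|k_j-v|,\qquad \varrho(\chi)=\sum_j \frac{a_j^2}{|\chi-k_j|^2}.
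\]
If $|T|r^2<2\pi$, then a nontrivial $P$-wave exists exactly when $\varrho(v)>1$, the value $+\infty$ included, and it is a single dark soliton.

To see this, note that a pair of type (a) obeys $\sum_j a_j^2/[(\chi-k_j)(\chi'-k_j)]=1$. By the Cauchy--Schwarz inequality, $\varrho\ge1$ at one of the two points. Since $\im\Lambda=(1-\varrho)\im\chi$, it follows that $\varrho\ge1$ at both. Both points thus lie within distance $r$ of $v$, and $|\omega(\chi)-\omega(\chi')|\le|T|r^2<2\pi$. This forces $\chi'-v=-(\chi-v)$, which is impossible in the upper half-plane. Type (b) requires $\chi=v+i\eta$ with $\varrho(\chi)=1$. There is exactly one such $\eta>0$ if $\varrho(v)>1$, and none otherwise. Theorem \ref{th2} gives the claim.

The edges of the velocity window satisfy $\varrho(v)=1$, that is, $\Lambda'(v)=0$. They are the real EPs, and by Eq.~\eqref{disp} at $\kappa\to0$ they are sound speeds. For $N=2$, $a_j=1$ and $k_j=\pm k\neq0$, the zeros of $\Lambda'$ obey $\chi^2=k^2+1\pm\sqrt{4k^2+1}$. A gap opens in the window at $k^2=2$, the threshold of baseband instability \cite{baronio}. There $\Lambda=\chi^3/(\chi^2-2)$. So the defocusing system has a third-order EP at finite $k$, contrary to a statement in Ref.~\cite{source}.

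(iv) \emph{Zero background.} For $n=0$ only type (c) occurs. Every $P$-wave is then a bound state of finitely many bright solitons with common velocity $L/T$. Standing waves, as classified in \cite{glw}, form a special case.

\section{Derivation of the correspondence}\label{sec:proof}

We first show that the Floquet eigenfunction is rational in $\chi$. We then convert it into the Gram formula.

For $T\ne0$, apply the Galilean map $\psi\mapsto e^{-i(vx+v^2t/2)}\psi(x+vt,t)$ with $v=L/T$, and the same map to $f$. It shifts $k_j$, $\chi$ and $\lambda$ by $-v$, and it multiplies all multipliers by $e^{-iv^2T/2}$. The theorems are invariant under this map, so we assume $L=0$ or $T=0$. When $T=0$, Sections \ref{secA}--\ref{secF} use the limit at only one end.

Write $\partial=\partial_x$, and let $\cL_0$ be $\cL_u$ with $u=0$. Solutions of $\cL_0y=0$ are called free. A star denotes the adjoint in $x$. We use formal pseudodifferential operators, with the rules
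\begin{equation}\label{rules}
\partial^{-1}h\,\partial=h-\partial^{-1}h_x,\qquad \partial^{-1}h_x\,\partial^{-1}=h\,\partial^{-1}-\partial^{-1}h .
\end{equation}
If the $h_l$ are linearly independent exponential polynomials in $x$, then $\sum_l g_l\partial^{-1}h_l=0$ forces all $g_l=0$. Indeed, it gives $\sum_l g_l\,\partial^rh_l=0$ for every $r\geq0$. Finally, let
\[
\cN=\partial+\psi\sigma\partial^{-1}\psi^\dagger,\qquad \cN_0=\partial+\psi^0\sigma\partial^{-1}\psi^{0\dagger}=i\Lambda(D).
\]

\begin{lemma}\label{lem1}
For every $P$-wave there is a monic polynomial $q(z,\chi)$ in $\chi$, with smooth $P$-periodic coefficients and no root independent of $z$, such that $K=q(z,D)$ satisfies
\begin{equation}\label{inter}
\cL_uK=K\cL_0,\qquad \cN K=K\cN_0 .
\end{equation}
\end{lemma}

Sections \ref{secA}--\ref{secC} prove this lemma. It involves $\psi$ only through the kernel $\psi(z)\sigma\psi(z')^\dagger$, so we may assume there that the components are linearly independent. Indeed, the limits at infinity exclude the components $j\le n$ from any linear relation. Among the other components with a common multiplier, we diagonalize the kernel on a basis of their span and discard the null directions.

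\subsection{The Floquet projections}\label{secA}

The map $\varphi\mapsto\diag(1,E)\varphi(\cdot+P)$ preserves the solutions of Eq.~\eqref{lax}. Hence $M(z)=\Phi(z)M(0)\Phi(z)^{-1}$, and $M$ is entire in $\lambda$. Apply the gauge transformation $\diag(1,e^{i\theta(k_1)},\dots,e^{i\theta(k_n)},1,\dots,1)$. Then $U$, $V$ and $M$ tend, as $s\to\pm\infty$, to the constant matrices of the plane waves $\psi^0C_\pm$. So the wave has the same multipliers \eqref{mult} as the background.

Near $\lambda=\infty$, one root is $\chi_\infty(\lambda)=\lambda+c/\lambda+O(\lambda^{-2})$. The other roots are holomorphic there and tend to the $k_j$. No dispersive multiplier equals another multiplier identically. Otherwise we could continue its root analytically to $\chi_\infty$, and the unbounded function $\omega(\chi_\infty)$ would differ from a bounded one by a constant. The product of all differences between a dispersive multiplier and another multiplier is thus a nonzero entire function of $\lambda$. Let $\Sigma$ be its discrete zero set.

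For $\Lambda(\chi)\notin\Sigma$, the multiplier $\mu=e^{i\omega(\chi)}$ is simple. Its spectral projection is
\begin{equation}\label{proj}
\Pi(z,\chi)=\prod_{\mu'}\frac{M(z,\Lambda(\chi))-\mu'}{\mu-\mu'},
\end{equation}
where $\mu'$ runs over the other $N$ multipliers. It is meromorphic on $\mathbb C\setminus\{k_j\}$, and its poles do not depend on $z$. A solution $\varphi(z,\chi)$ spanning its range satisfies
\begin{equation}\label{growth}
\log|\varphi|=-x\im\chi+o(|x|),\qquad x\to\pm\infty .
\end{equation}
For $T=0$ this follows from the multiplier. For $L=0$, the direction of $\varphi$ in the above gauge tends to the eigenline of the limiting $U$ with eigenvalue $i\chi$. Hence $\partial_x\log|\varphi|\to-\im\chi$.

Let $J=\diag(1,\sigma)$. The matrices $JU$ and $JV$ are anti-Hermitian for real $\lambda$, so $M(\bar\lambda)^\dagger JM(\lambda)=J$ for all $\lambda$. It follows that
\begin{equation}\label{projJ}
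\Pi=\frac{\varphi(\chi)\varphi(\bar\chi)^\dagger J}{\delta(\chi)},\qquad \delta(\chi)=\varphi(\bar\chi)^\dagger J\varphi(\chi),
\end{equation}
with $\delta$ independent of $z$. Equation \eqref{lax} also gives
\begin{equation}\label{flux}
\partial_x(\varphi^\dagger J\varphi)=-2\im\lambda\,|\varphi_0|^2 .
\end{equation}

\subsection{Absence of real poles}\label{secB}

We show that $\Pi$ is regular at each real $\chi_0\notin\{k_j\}$ with $\Lambda'(\chi_0)\ne0$. Choose $\varphi$ holomorphic and nonzero near $\chi_0$. By Eq.~\eqref{projJ}, a pole requires $\delta(\chi_0)=0$. Suppose that this holds, and fix $t$.

Let $h(\eta)$ be the value of $\varphi^\dagger J\varphi$ at $x=0$ and $\chi=\chi_0+i\eta$. It is smooth in $\eta$, and $h(0)=0$. So the ratio $h(\eta)/[2\im\Lambda(\chi_0+i\eta)]$ has a finite two-sided limit $\ell$ at $\eta=0$. By Eqs.~\eqref{growth} and \eqref{flux}, this ratio equals $\int_0^\infty|\varphi_0|^2dx$ for $\eta>0$, and $-\int_{-\infty}^0|\varphi_0|^2dx$ for $\eta<0$. Fatou's lemma gives
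\[
\int_{\mathbb R}|\varphi_0(x,t,\chi_0)|^2dx\le\ell-\ell=0 .
\]
Thus $\varphi_0(\cdot,\chi_0)\equiv0$ on $\mathbb R^2$. By Eq.~\eqref{lax}, $\hat\varphi$ is then constant and $\psi\sigma\hat\varphi=0$. Independence of the components gives $\varphi=0$, a contradiction. This argument needs neither a decay rate nor a definite $\sigma$.

\subsection{Large spectral parameter and rationality}\label{secC}

Put $\Pi_\infty(z,\lambda)=\Pi(z,\chi_\infty(\lambda))$, and let $e_0$ be the first coordinate vector. We claim that $\Pi_\infty$ is holomorphic at $\lambda=\infty$, with value $e_0e_0^T$. Let $t$ range over a compact interval, and let $b>0$ bound $|\psi|$ there.

First take $\eta=\im\lambda$ large and positive, with $\lambda\notin\Sigma$. Set $\epsilon=2b/\eta\le\frac12$ and $Q=|\hat\varphi|^2-\epsilon^2|\varphi_0|^2$. Then
\[
Q_x+\eta Q\ge\eta|\hat\varphi|^2+\epsilon^2\eta|\varphi_0|^2-2b(1+\epsilon^2)|\varphi_0||\hat\varphi|\ge0 .
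\]
So $e^{\eta x}Q$ is nondecreasing. It tends to zero at $+\infty$, by Eq.~\eqref{growth} and $2\im\chi_\infty>\eta$. Therefore $|\hat\varphi|\le\epsilon|\varphi_0|$. Reversing $x$ treats $\eta<0$. Equation \eqref{projJ} now gives
\begin{equation}\label{cone}
\Pi_\infty=e_0e_0^T+O(1/|\im\lambda|)\qquad\text{for }|\im\lambda|\ge\eta_0 ,
\end{equation}
and the singularities in this region are removable.

Next take $|\im\lambda|\le\eta_0+2$ and $|\re\lambda|$ large. Every other multiplier has the form $e^{i\beta(\lambda)}$, with $\beta$ holomorphic at infinity and real on the real axis. The function $\omega(\chi_\infty)-\beta$ is real on the real axis and has derivative $L-T\lambda+O(1/\lambda)$. Its imaginary part is therefore at least a constant times $|\im\lambda|$ in modulus. Hence $\Pi_\infty$ has no nonreal pole in these two half-strips. By Section \ref{secB}, it has no real pole either.

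Since $\log\|M\|=O(|\lambda|^2)$, Eq.~\eqref{proj} gives $\log\|\Pi_\infty\|\le O(|\lambda|^2)-N\log|\im\lambda|$. The left side is subharmonic. Averaging over unit circles removes the last term when $|\im\lambda|\le\eta_0$. The Phragm\'en--Lindel\"of principle for a half-strip, together with Eq.~\eqref{cone}, then shows that $\Pi_\infty$ is bounded near infinity. This proves the claim. The bounds are locally uniform in $z$, so the Taylor coefficients at infinity are smooth in $z$.

For large $\lambda$, the range of $\Pi_\infty$ is a graph $\hat\varphi=w\varphi_0$ and its kernel is a graph $\varphi_0=\tilde w\hat\varphi$. Both $w$ and $\tilde w$ are holomorphic at infinity and vanish there. On the range, $w_x=\psi^\dagger-i\lambda w+w\psi\sigma w$, so $w=\psi^\dagger/(i\lambda)+O(\lambda^{-2})$. Substitution into Eq.~\eqref{lax} gives
\begin{equation}\label{fast}
\varphi_{0,x}/\varphi_0=i\chi_\infty+O(1/\lambda),\qquad \varphi_{0,t}/\varphi_0=-\tfrac i2\chi_\infty^2+O(1/\lambda).
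\end{equation}

On the kernel, $\tilde w=O(1/\lambda)$, so the equations for $\hat\varphi$ have coefficients holomorphic at infinity. The restrictions of $\Phi$ and $M$ to the kernel are therefore holomorphic there. Applying the product formula \eqref{proj} within the kernel shows that $\Pi(z,\cdot)$ is meromorphic at each $k_j$. Thus $\Pi(z,\cdot)$ is rational.

Now consider the vector $e^{-i\theta(\chi)}\Phi(z,\Lambda(\chi))\Pi(0,\chi)e_0$. It is meromorphic in $\mathbb C$, and its poles are bounded by those of $\Pi(0,\cdot)$. By Eq.~\eqref{fast}, it is holomorphic at $\chi=\infty$ with value $e_0$. Clear the denominator of its first entry and cancel the roots independent of $z$. We obtain a Floquet solution
\begin{equation}\label{baker}
\varphi_0=q(z,\chi)e^{i\theta(\chi)},\qquad \hat\varphi=\hat q(z,\chi)e^{i\theta(\chi)},
\end{equation}
with $q$ as in Lemma \ref{lem1} and $\hat q$ rational in $\chi$. The equation $\cL_u\varphi_0=0$ gives the first identity in \eqref{inter}. Expansion of $\varphi_x=U\varphi$ at $\chi=\infty$ gives the second. Lemma \ref{lem1} is proved.

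\subsection{The intertwining operator}\label{secD}

We now return to the original components. Since $u$ is real, $K^*\cL_u=\cL_0K^*$, so $K^*K$ commutes with $\cL_0$. Its symbol $\sum_l r_l(z)\chi^l$ therefore satisfies $\cL_0r_l+i\partial r_{l-1}=0$, with $r_{-1}=0$.

Suppose $l$ is the largest index with $r_l$ nonconstant. Then $r_l=r_l(t)$, and by induction $\partial^jr_{l-j}=(-\partial_t)^jr_l$. If $T=0$, the case $j=1$ and periodicity in $x$ make $r_l$ constant. If $L=0$, the case $j=l+1$ makes $r_l$ a periodic polynomial, hence constant. Thus
\begin{equation}\label{KK}
K^*K=p(D)
\end{equation}
for a monic polynomial $p$ with constant coefficients, and $p\ge0$ on $\mathbb R$.

Suppose $p(\chi_0)=0$ with $\chi_0$ real. This zero is at least double. Take $h=e^{i\chi_0x}\zeta(\epsilon x)$, where $\zeta\in C_c^\infty$ equals one near zero. Then $\|Kh\|^2=\langle h,p(D)h\rangle=O(\epsilon)$. This gives $q(\cdot,\chi_0)\equiv0$, which was excluded. Hence $p>0$ on $\mathbb R$.

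\begin{lemma}\label{lem2}
Let $K$ be a monic differential operator in $D$ with smooth $P$-periodic coefficients. Suppose that $\cL_uK=K\cL_0$ and $K^*K=p(D)$, with $p>0$ on $\mathbb R$. Then the coefficients of $K$ are real analytic. As $s\to\pm\infty$, they converge exponentially, with all derivatives, to those of operators $q_\pm(D)$ with constant coefficients. These satisfy $|q_\pm|^2=p$ on $\mathbb R$.
\end{lemma}

\noindent\emph{Proof.} Let the row $y$ be a smooth basis of $\ker K$ at each $t$. Since $K\cL_0y=0$, we have $\cL_0y=yG(t)$ for some matrix $G$. After a $t$-dependent change of basis, $\cL_0y=0$. So $\ker K$ is given by a fixed space $F$ of free solutions. The coefficients of $K$ are ratios of Wronskian determinants of $F$, and are analytic.

Because $p(D)F=0$, we have $F\subset\bigoplus_\chi\cE_\chi$. Here $\chi$ runs over the roots of $p$, and $\cE_\chi$ is spanned by $\partial_\chi^le^{i\theta}$ with $l$ less than the multiplicity. The shift by $P$ acts as $e^{i\omega(D)}$ and preserves $F$. Since $\chi$ is not real, $\omega'(\chi)\ne0$. Hence the shift is a single Jordan block on $\cE_\chi$, and its invariant subspaces there are $D$-invariant.

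Split $F$ into generalized eigenspaces of the shift. Distinct roots with the same multiplier have distinct growth rates in the transverse variable. For $T=0$ they share $\im\chi\neq0$, and the rate is $\re\chi\im\chi$. For $L=0$ they share $\re\chi\im\chi$, and the rate is $-\im\chi$.

Fix one end and one generalized eigenspace. Let $F_\chi$ consist of the $\cE_\chi$-components of those elements that have no faster-growing component. This space is shift-invariant, hence $D$-invariant. Let $F_\infty$ be the sum of all the $F_\chi$. It is the kernel of a constant-coefficient operator $q_\pm(D)$, so its Wronskian does not vanish.

The space $F$ is the graph over $F_\infty$ of a map that sends each $F_\chi$ into slower root spaces. Transverse translation preserves $F_\infty$ and makes this map exponentially small. The Wronskian ratios therefore converge as stated. The last assertion is the limit of $K^*K=p(D)$. \hfill$\square$

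\medskip
For $L=0$, the limiting equations of $K^*y=0$ have no imaginary characteristic exponent. A linear system whose matrix tends to such a constant matrix has an exponential dichotomy on the corresponding half-line \cite{coppel}. Consequently, every bounded or square-integrable solution of $K^*y=0$ decays exponentially with its derivatives as $x\to\pm\infty$. For a smooth family of such solutions, the decay is uniform over a period in $t$.

\subsection{The Gram form}\label{secE}

Factor $p=p_+p_-$, where $p_+$ is monic with roots in the upper half-plane and $p_-(\chi)=\overline{p_+(\bar\chi)}$. By Eq.~\eqref{KK}, $W=Kp_-(D)^{-1}$ is an isometry of $L^2(\mathbb R)$ at each $t$. For $\im\kappa<0$,
\[
(D-\kappa)^{-1}h=-i\int_x^\infty e^{i\kappa(x-y)}h(y)\,dy .
\]
Partial fractions of $q/p_-$ therefore give
\begin{equation}\label{W}
Wh=h-g\int_x^\infty f^\dagger h\,dy,\qquad\text{formally}\quad W=1+g\,\partial^{-1}f^\dagger .
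\end{equation}
Here $f$ is a row of independent free solutions with $p_+(D)f=0$, and $g$ is a row of real-analytic functions. By shortening both rows, we may take the entries of $g$ independent on $\mathbb R^2$. For $\im\chi\ge0$ we have $We^{i\theta}=qe^{i\theta}/p_-$.

The rules \eqref{rules} give
\begin{equation}\label{LW}
\cL_uW-W\cL_0=u+(gf^\dagger)_x+(\cL_ug)\,\partial^{-1}f^\dagger .
\end{equation}
The left side vanishes, so $u=-(gf^\dagger)_x$ and $\cL_ug=0$. If a combination $g\xi$ vanishes at one time, then all its $t$-derivatives vanish at that time, and analyticity gives $\xi=0$. Thus the entries of $g$ are independent at each $t$.

Fix $t$ and $x_0$. Choose $h_2\in C_c^\infty(x_0,\infty)$ with a prescribed value $\xi=\int f^\dagger h_2\,dy$. Then $Wh_2=-g\xi$ for $x<x_0$, so $Y(x)=\int_{-\infty}^xg^\dagger g\,dy$ is finite. For every $h_1\in C_c^\infty(-\infty,x_0)$,
\[
0=\langle Wh_1,Wh_2\rangle=-\int\bar h_1\,(g-fY)\xi\,dx .
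\]
Hence $g=fY$. If $Y\xi$ vanished at one point, the linear equation $(Y\xi)_x=g^\dagger f\,Y\xi$ would give $g\xi\equiv0$. So $Y>0$.

The inverse $\Gamma=Y^{-1}$ satisfies $\Gamma_x=-f^\dagger f$. It therefore has the form \eqref{gram} with some $H(t)\ge0$, and $g=f\Gamma^{-1}$. Since $f$ is free, $\Gamma_t=H_t-\frac i2(f^\dagger f_x-f_x^\dagger f)$. Applying $\cL_0$ to $f=g\Gamma$ gives
\begin{equation}\label{Ht}
0=\big[\cL_0g-(gf^\dagger)_x\,g\big]\Gamma+igH_t .
\end{equation}
The bracket is $\cL_ug=0$, so $H$ is constant. Also $gf^\dagger=-\partial\log\det\Gamma$, which proves the formula for $u$.

Finally, $W$ commutes with the shift by $P$. Independence of the entries of $f$ and of $g$ gives $f(z+P)=fB$ and $g(z+P)=g(B^\dagger)^{-1}$ for a constant matrix $B$. Hence $\Gamma(z+P)=B^\dagger\Gamma B$ and $B^\dagger HB=H$.

\subsection{Reconstruction of the wave}\label{secF}

The function $K^*\psi_j$ is free and has multiplier $e^{i\beta_j}$. By Lemma \ref{lem2}, there is a constant $\gamma_j$ such that the translates of $K^*\psi_j-\gamma_j\psi_j^0$ tend weakly to zero at one end. For $j\le n$ it satisfies $|\gamma_j|^2=p(k_j)$.

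Expand this difference in a Fourier series in the periodic variable. For $T=0$, each coefficient has constant modulus, so it vanishes. For $L=0$, each coefficient solves $y''=\alpha y$ with real $\alpha$. It tends weakly to zero at one end and is weakly bounded at the other, so it vanishes as well. Thus $K^*\psi_j=\gamma_j\psi_j^0$.

The parts of negative order in $\cN K=K\cN_0$ are
\[
\psi\sigma\,\partial^{-1}(K^*\psi)^\dagger=(K\psi^0)\sigma\,\partial^{-1}\psi^{0\dagger}.
\]
The $k_j$ are distinct, so $\bar\gamma_j\psi_j=K\psi_j^0=p_-(k_j)W\psi_j^0$ for $j\le n$. The ratio $p_-(k_j)/\bar\gamma_j$ has modulus one. We absorb it into $C$, which does not change $\cN$.

Now let $j>n$. If $T=0$, conservation of $\int_0^L|\psi_j|^2dx$ gives $\psi_j=0$, and we set $Z_j=0$. If $L=0$, then $\psi_j$ is a bounded solution of $K^*\psi_j=0$. It lies in $L^2$ and is orthogonal to the range of $W$. The equation $W^*\psi_j=0$ reads
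\[
\psi_j=f\int_{-\infty}^xg^\dagger\psi_j\,dy=gZ_j,\qquad Z_j:=\Gamma\int_{-\infty}^xg^\dagger\psi_j\,dy .
\]
Differentiation gives $\partial Z_j=0$. Since $\cL_u\psi_j=0$ and $\cL_ug=0$, the vector $Z_j$ is also independent of $t$. The norm $\|\psi_j\|^2=\lim_{x\to\infty}Z_j^\dagger\Gamma^{-1}Z_j$ is finite, so $Z_j$ lies in the range of $H$. Periodicity gives $B^\dagger ZE=Z$. We have obtained Eqs.~\eqref{dataB} and \eqref{gram}.

It remains to derive Eq.~\eqref{dataA}. Put $S=(R+Z)^\dagger\Gamma^{-1}$. Then $S_x=\psi^\dagger g$ and $\psi^\dagger-Sf^\dagger=\psi^{0\dagger}$. Direct integration gives
\begin{equation}\label{Lf}
i\Lambda(D)f=f_x+\psi^0\sigma R^\dagger .
\end{equation}
The column structure of $Z$ implies $Z\sigma\psi^{0\dagger}=0$ and $Z\sigma R^\dagger=0$. With these facts, the rules \eqref{rules} yield
\begin{equation}\label{NW}
0=\cN W-W\cN_0=(g_x+\psi\sigma S)\,\partial^{-1}f^\dagger+g\,\partial^{-1}\big(i\Lambda(D)f\big)^\dagger .
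\end{equation}
The entries of $g$ are independent, so those of $\Lambda(D)f$ lie in the span of $f$. Thus $\Lambda(D)f=fA$, and $g_x+\psi\sigma S-igA^\dagger=0$.

Define
\begin{equation}\label{Xi}
\Xi=i(\Gamma A-A^\dagger\Gamma)+f^\dagger f+R\sigma R^\dagger+Z\sigma Z^\dagger .
\end{equation}
Equation \eqref{Lf} gives $\Xi_x=0$. Letting $x\to\infty$, we find $\Xi=i(HA-A^\dagger H)+Z\sigma Z^\dagger$. On the other hand,
\begin{align*}
g_x&=(ig\Gamma A-\psi^0\sigma R^\dagger+gf^\dagger f)\Gamma^{-1},\\
\psi\sigma S&=(\psi^0\sigma R^\dagger+gR\sigma R^\dagger+gZ\sigma Z^\dagger)\Gamma^{-1}.
\end{align*}
Therefore $0=g_x+\psi\sigma S-igA^\dagger=g\,\Xi\,\Gamma^{-1}$, and $\Xi=0$. This proves necessity in Theorem \ref{th1}.

\subsection{Sufficiency}

Take data satisfying \eqref{data}, with $C=I$. Define $g=f\Gamma^{-1}$ and $u=-(gf^\dagger)_x$, and define $W$ by Eq.~\eqref{W}. Equations \eqref{Ht} and \eqref{LW} give $\cL_ug=0$ and $\cL_uW=W\cL_0$.

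Choose a monic $p_+$ with roots in the upper half-plane and $p_+(D)f=0$. Integration by parts shows that $K=Wp_-(D)$ is a monic differential operator. Its coefficients are $P$-periodic by Eq.~\eqref{dataB}. We have $\psi_j=K\psi^0_j/p_-(k_j)$ for $j\le n$ and $\psi_j=gZ_j$ for $j>n$. Hence $\cL_u\psi=0$ and $\psi(z+P)=\psi E$.

By Eq.~\eqref{Lf} and $\Xi=0$,
\begin{align*}
\psi\sigma\psi^\dagger-c&=(ifA-f_x)g^\dagger+g(ifA-f_x)^\dagger-g\big[i(\Gamma A-A^\dagger\Gamma)+f^\dagger f\big]g^\dagger\\
&=-f_xg^\dagger-gf_x^\dagger-gf^\dagger fg^\dagger=u .
\end{align*}
So $\psi$ solves Eq.~\eqref{nls}.

With $Y=\Gamma^{-1}$ we have $Y_x=g^\dagger g$ and $g=fY$. The rules \eqref{rules} then give $W^*W=1$, so $K^*K=p_+(D)p_-(D)$. Lemma \ref{lem2} gives exponential convergence of the components $j\le n$ to $\psi_j^0$ times phases.

If $T=0$, the eigenvalues of $B$ lie all inside or all outside the unit circle. Then $H=0$ and $Z=0$. If $L=0$, then $K^*g=p_+(D)(g-fY)=0$. Moreover $\|gZ_j\|^2\le\sup_xZ_j^\dagger\Gamma^{-1}Z_j<\infty$, because $Z_j$ is in the range of $H$. By the remark after Lemma \ref{lem2}, $gZ_j$ decays exponentially. Theorem \ref{th1} is proved.

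\subsection{Location of the exponents}

We prove Theorem \ref{th2}, using the data constructed in Sections \ref{secE} and \ref{secF}.

(1) Let $\chi$ be an exponent not of type (a). The span of $f$ is invariant under the commuting operators $\Lambda(D)$ and $e^{i\omega(D)}$. Their joint eigenvalue at $\chi$ is shared by no other exponent. So the span contains the $\cE_\chi$-components of its elements. These form a nonzero shift-invariant space, which contains $e^{i\theta(\chi)}=f\xi$. Then $A\xi=\Lambda(\chi)\xi$ and $B\xi=\mu\xi$, with $\mu=e^{i\omega(\chi)}$.

We have $We^{i\theta(\chi)}=f\xi-g(\Gamma-H)\xi=gH\xi$. Since $q(\cdot,\chi)\not\equiv0$, it follows that $\xi^\dagger H\xi>0$. Equations \eqref{data} now give
\[
|\mu|=1,\qquad 2\im\Lambda(\chi)\,\xi^\dagger H\xi=\sum_{j>n}\sigma_j|Z_j^\dagger\xi|^2,\qquad (\mu-e^{i\beta_j})Z_j^\dagger\xi=0 .
\]
If $\Lambda(\chi)$ is real, then $\chi$ is of type (b). Otherwise some $j$ has $Z_j^\dagger\xi\ne0$ and $\sigma_j\im\Lambda(\chi)>0$, and $\chi$ is of type (c).

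A polynomial factor at $\chi$ would give a vector $\xi'$ with $B\xi'=\mu\xi'+\xi$. Then $\xi^\dagger H\xi'=\xi^\dagger B^\dagger HB\xi'=\xi^\dagger H\xi'+\bar\mu\,\xi^\dagger H\xi$, which is impossible. A nontrivial wave has $m\ge1$, so it requires an admissible degeneracy.

(2) Take $m=1$. For type (a), use $f=e^{i\theta(\chi)}+e^{i\theta(\chi')}$, $H=0$ and $Z=0$. For type (b), use $f=e^{i\theta(\chi)}$, $H=1$ and $Z=0$. For type (c), use the same $f$ and $H$, and let $Z_j=[2\sigma_j\im\Lambda(\chi)]^{1/2}$ be the only nonzero entry of $Z$. Conditions \eqref{data} hold in each case. The function $\Gamma$ is not a single exponential in $x$, so $u\not\equiv0$.

(3) By Eqs.~\eqref{projJ} and \eqref{baker}, the upper left entry of $\Pi$ is $q(z,\chi)\overline{q(z,\bar\chi)}/\delta(\chi)$. At infinity in $s$, the numerator tends to $p(\chi)$. For generic $\chi$ the entry tends to its plane-wave value, which is $1/\Lambda'(\chi)$ by Eq.~\eqref{Lambda}. Hence
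\begin{equation}
\Lambda'(\chi)\,\Pi_{00}(z,\chi)=\frac{q(z,\chi)\overline{q(z,\bar\chi)}}{p(\chi)} .
\end{equation}
At an exponent, $p$ vanishes. The numerator does not vanish identically in $z$, since its factors are analytic and neither is identically zero. So $\Pi$ has a pole there.

At a simple crossing of $\mu$ with $\mu'$, we have $\Pi=(M-\mu')\Pi_2/(\mu-\mu')$, where $\Pi_2$ is the holomorphic spectral projection for the pair. The denominator has a simple zero. If $M$ had two eigenvectors for the common multiplier, the numerator would vanish too, and $\Pi$ would be regular. Therefore $M$ has a Jordan block of size two. \hfill$\square$

\section{Conclusion}\label{sec:end}

We have classified the solutions of the $N$-component NLS system that are periodic in one space-time direction and tend to a plane wave across it. For every choice of signs, they are exactly the Gram solutions \eqref{gram}, and they exist exactly when the background Floquet matrix has an admissible degeneracy. For breathers and solitons, the relation observed in Ref.~\cite{source} thereby becomes a necessary and sufficient condition that applies to all such solutions. We have assumed distinct wave numbers in the occupied components, and we make no claim about stability. Rogue waves have no period and lie outside the theorems. Their EPs arise here only as the limit $\chi'\to\chi$ of degeneracies of type (a).

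\end{document}
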